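\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\st}{st}

\title{Isomorphic refinements of graph products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any two decompositions of a group as a graph product have isomorphic refinements, provided that in one of the two graphs no two vertices have the same star. This proviso cannot be omitted. The graphs may be infinite, and the vertex groups are arbitrary.
\end{abstract}

\section{Introduction}

A \emph{graph product} is built from a simple graph with a nontrivial group at each vertex, by imposing on the free product of these groups the relations which make groups at adjacent vertices commute. Free products and restricted direct products are the extreme cases. Right-angled Artin groups and right-angled Coxeter groups arise when the vertex groups are all infinite cyclic or all of order two. The construction is due to Green \cite{Green}, who raised the question of how far the product determines the graph and the vertex groups.

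For finite graphs, uniqueness was proved by Droms \cite{Droms} for infinite cyclic vertex groups, by Green for cyclic groups of prime order, by Radcliffe \cite{Radcliffe} for finite directly indecomposable groups, and by Gutierrez and Piggott \cite{GP} for directly indecomposable cyclic groups. Castella \cite{Castella} treated right-angled Coxeter groups of arbitrary rank. General vertex groups were allowed, under restrictions on the graphs, by Genevois and Martin \cite{GM}, Genevois \cite{Genevois}, and Escalier and Horbez \cite{EH24}. The closest work to ours is a recent paper of Escalier and Horbez \cite{EH26}, which solves the isomorphism problem for suitably reduced decompositions over finite graphs. Call a graph $T_0$ if distinct vertices have distinct stars, and call a group \emph{graphically irreducible} if it is not a graph product over any incomplete graph. Their theorem gives, in particular, uniqueness for graph products of graphically irreducible groups over finite $T_0$ graphs.

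A group need not be a graph product of graphically irreducible groups, since it need not even be a free product of freely indecomposable groups \cite{Kurosh}. For free products the general uniqueness theorem is therefore stated in terms of refinements: any two free decompositions of a group have isomorphic refinements \cite{BL,Kurosh}. We \emph{refine} a graph product decomposition by decomposing its vertex groups as graph products. Our main result is Theorem \ref{main}: \emph{any two graph product decompositions of a group have isomorphic refinements, provided that one of the two graphs is $T_0$.} There is no hypothesis of finiteness, countability or irreducibility on the graphs or on the groups. The $T_0$ condition can always be arranged by merging vertices with the same star, so the theorem yields a necessary and sufficient condition for two arbitrary graph products to be isomorphic (Theorem \ref{general}). Without the $T_0$ condition the theorem is false, already for direct products of two finitely presented groups (Remark \ref{sharp}).

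As consequences we obtain uniqueness, over graphs of any cardinality, for graphically irreducible vertex groups, for arbitrary vertex groups over prime graphs, and for the vertex groups considered by Droms and Radcliffe. We claim no novelty for these three uniqueness statements when the graphs are finite.

We take from \cite{Radcliffe} the $T_0$ quotient and the idea of recovering a vertex group as a quotient of two subgroups which are visible in both decompositions. Our version of that quotient is modelled on Baer's invariants of completely decomposable abelian groups \cite{Baer}. The special role of vertices whose link lies in the star of another vertex is familiar from \cite{Servatius,Genevois}. The main tools are the parabolic closures of Antol\'in and Minasyan \cite{AM} and the Kurosh subgroup theorem.

\section{Graphs and modular partitions}

Graphs are simple and may have any cardinality. If $A$ is a subset of the vertex set $V$, then $A^\perp$ denotes the set of vertices adjacent to every member of $A$. Thus $A\cap A^\perp=\emptyset$ and $A^{\perp\perp\perp}=A^\perp$. We write $v^\perp$ for $\{v\}^\perp$, and the \emph{star} of $v$ is $\st(v)=\{v\}\cup v^\perp$. A nonempty set of vertices is \emph{co-connected} if it induces a connected subgraph of the complementary graph.

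A set $A\subseteq V$ is a \emph{module} if each vertex outside $A$ is adjacent to all of $A$ or to none of it. A partition of $V$ into nonempty modules is \emph{modular}. Its classes are the vertices of a \emph{quotient graph}, in which two classes are adjacent when their members are. A graph is \emph{prime} if it has at least three vertices and $V$ is its only module with more than one element.

Two vertices are \emph{twins} if they have the same star. The twin classes are complete modules, and the resulting quotient is the \emph{$T_0$ quotient}. A graph is $T_0$ when its twin classes are singletons. Prime graphs are $T_0$, and so is every $T_0$ quotient, by part (2) of the next theorem.

\begin{thm}\label{modules}
Let $\Gamma$ be the quotient of $\Delta$ by a modular partition, with quotient map $p$.
\begin{enumerate}
\item If $a$ and $b$ are twins, then so are $p(a)$ and $p(b)$.
\item If all the classes are complete, then the converse holds.
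\item If $\Gamma$ is prime, then every proper module of $\Delta$ lies in a single class.
\end{enumerate}
\end{thm}

\begin{proof}
We always have $p(\st(a))=\st(p(a))$, and if the classes are complete then $\st(a)=p^{-1}(\st(p(a)))$. This gives (1) and (2).

For (3), let $A$ be a module which meets two classes. Then $p(A)$ is a module of $\Gamma$, so $A$ meets every class. If some vertex $a$ lay outside $A$, then $p(a)$ would be adjacent to all or to none of the other vertices of $\Gamma$. Those vertices would form a module, contrary to primality.
\end{proof}

\section{Graph products of groups}

A \emph{decomposition} of a group $G$ is a graph $\Gamma$ together with nontrivial subgroups $G_v$ $(v\in V)$ whose inclusions induce an isomorphism from their graph product onto $G$. We usually denote the decomposition by $\Gamma$. Two decompositions are \emph{isomorphic} if there is an isomorphism of their graphs under which corresponding vertex groups are isomorphic.

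For $A\subseteq V$, let $G(A)$ be the subgroup generated by the $G_a$ with $a\in A$. It is the graph product of these groups over the subgraph induced by $A$, and killing the other vertex groups defines a retraction $\rho_A\colon G\to G(A)$. A modular partition of $\Gamma$ gives a decomposition of $G$ over the quotient graph, with the group $G(A)$ at the class $A$. We say that $\Gamma$ is a \emph{refinement} of this quotient decomposition. Equivalently, a refinement is obtained by substituting for each vertex a decomposition of its group. A refinement of a refinement is a refinement.

We write $N(\cdot)$ and $C(\cdot)$ for normalizers and centralizers in $G$, and $Z(\cdot)$ for the center. A conjugate of $G(A)$ is a \emph{parabolic subgroup} of \emph{type} $A$. Suppose that $P=gG(A)g^{-1}\subseteq G(B)$. Applying $\rho_{V-B}$ shows that $A\subseteq B$, and applying $\rho_B$ shows that $g$ may be chosen in $G(B)$. Hence the type is well defined, and nested parabolic subgroups of the same type are equal. Also, each parabolic subgroup inherits a decomposition, whose parabolic subgroups are those of $G$ that it contains.

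The following theorem holds for graphs of any cardinality.

\begin{thm}[{\cite[Propositions 3.10 and 3.13]{AM}}]\label{closure}
Every finite subset $X$ of $G$ lies in a smallest parabolic subgroup $\pc(X)$, and $\pc(X)$ has finite type. For every $A\subseteq V$, the normalizer of $G(A)$ is $G(A)\times G(A^\perp)$. \qed
\end{thm}

For $P=gG(A)g^{-1}$ we may therefore define $P^\perp=gG(A^\perp)g^{-1}$, and then
\[
N(P)=P\times P^\perp,\qquad C(P)=Z(P)\times P^\perp .
\]
Note that $C(X)$ normalizes $\pc(X)$. A parabolic subgroup is \emph{irreducible} if its type is co-connected. An irreducible parabolic subgroup is a \emph{vertex subgroup} if its type is a single vertex, and is \emph{large} otherwise. Large subgroups are nonabelian. Parabolic subgroups $P$ and $Q$ are \emph{orthogonal} if $Q\subseteq P^\perp$.

\begin{thm}\label{orth}
Orthogonality is symmetric, and $P'\subseteq P$ implies $P^\perp\subseteq (P')^\perp$ for parabolic subgroups $P'$ and $P$. If $P$ and $Q$ are orthogonal, then the following hold.
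\begin{enumerate}
\item The subgroup $P\times Q$ is parabolic, and its normalizer normalizes $P$ and $Q$.
\item Every parabolic subgroup of $P\times Q$ is the product of a parabolic subgroup of $P$ and one of $Q$. If it is irreducible, then it lies in $P$ or in $Q$.
\item If $X\subseteq P\times Q$ is finite, with projections $X_P$ and $X_Q$, then $\pc(X)=\pc(X_P)\times\pc(X_Q)$.
\item If $x\in P$ and $y\in Q$, then $C(xy)=C(x)\cap C(y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Conjugate so that $P=G(A)$. If $P'\subseteq P$, then $P'=hG(A')h^{-1}$ with $A'\subseteq A$ and $h\in G(A)$. Since $h$ centralizes $G(A^\perp)$, we have $P^\perp\subseteq(P')^\perp$. If $Q\subseteq P^\perp$, then a further conjugation by an element of $P^\perp$ gives $Q=G(B)$ with $B\subseteq A^\perp$. Symmetry follows, and so does (1), by Theorem \ref{closure}.

A parabolic subgroup of $G(A\cup B)$ is the conjugate of some $G(A')\times G(B')$, with $A'\subseteq A$ and $B'\subseteq B$, by an element of $G(A)\times G(B)$. This proves (2). By (2), $\pc(X)$ contains $\pc(X_P)\times\pc(X_Q)$, which is parabolic and contains $X$. This proves (3). Finally, an element which commutes with $xy$ normalizes $\pc(xy)=\pc(x)\times\pc(y)$. By (1) it normalizes both factors, so it commutes with $x$ and with $y$.
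\end{proof}

Splitting a finite type into its maximal co-connected subsets expresses a parabolic subgroup $P$ of that type as a product of pairwise orthogonal irreducible subgroups. By (2) these are the maximal irreducible parabolic subgroups of $P$. We call them the \emph{factors} of $P$. By (1), $N(P)$ normalizes each of them.

If $P$ and $Q$ are vertex subgroups, then $Q\subseteq N(P)$ if and only if they are equal or orthogonal. In particular this relation is symmetric. Orthogonal vertex subgroups have adjacent types. If $1\ne x\in P$, then $\pc(x)=P$, and so $C(x)=C_P(x)\times P^\perp$.

The next theorem is a form of the description of centralizers by Barkauskas \cite{Barkauskas}. We include a short proof.

\begin{thm}\label{cyclic}
Let $X$ be a finite set such that $E=\pc(X)$ is large. If $1\neq y\in E$ commutes with $X$, then $C_E(y)$ is infinite cyclic.
\end{thm}

\begin{proof}
The parabolic subgroup $\pc(y)\times\pc(y)^\perp$ contains $X$, and hence $E$. Since $E$ is irreducible and contains $y$, we get $\pc(y)=E$. The same argument, with $\{y\}$ in place of $X$, shows that $\pc(z)=E$ for every nontrivial $z\in C_E(y)$.

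We may suppose that $E=G(A)$. For $a\in A$ there is a splitting
\[
E=G(A\cap\st(a))*_{G(A\cap a^\perp)}G(A-\{a\}),
\]
and both factors are proper parabolic subgroups of $E$. Thus $C_E(y)$ acts freely on the Bass--Serre tree, and so it is free \cite{Serre}. Its center contains $y$, so it is infinite cyclic.
\end{proof}

We use the following standard facts about a free product of nontrivial groups with at least two factors \cite[Section 4.1]{MKS}. It has trivial center and is directly indecomposable. A nontrivial element lies in at most one conjugate of a factor. If it lies in one, then so does its centralizer; otherwise its centralizer is infinite cyclic.

\begin{thm}\label{connected}
Suppose that $\Gamma$ is connected and has at least two vertices. If $G$ is a subgroup of a free product, then $G$ lies in a conjugate of one of the factors.
\end{thm}

\begin{proof}
Let $u$ and $v$ be adjacent, and choose nontrivial $x\in G_u$ and $y\in G_v$. The centralizer of $x$ contains $\gp{x}\times\gp{y}$, so it is not infinite cyclic. Hence $x$ lies in a conjugate of a factor. That conjugate contains $G_v$, which centralizes $x$, and then $G_u$, which centralizes $y$. By connectedness it contains every vertex group.
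\end{proof}

\begin{thm}\label{link}
Let $K$ be a vertex subgroup of type $v$, and let $L=K^\perp$. Then $L^\perp=K*R$ for a parabolic subgroup $R$. If $R\ne1$, then $L^\perp$ is large, $C(L^\perp)=L$, and $v$ has no twin other than itself.
\end{thm}

\begin{proof}
We may take $K=G_v$. The set $v^{\perp\perp}$ contains $v$ and is disjoint from $v^\perp$, so $v$ is an isolated vertex of it. Put $R=G(v^{\perp\perp}-\{v\})$. If $R\neq1$, then $K*R$ is large and has trivial center, so its centralizer is $G(v^{\perp\perp\perp})=L$. If $u\ne v$ is a twin of $v$, then $u\in v^\perp$, so $v^{\perp\perp}\subseteq\st(u)=\st(v)$. This forces $R=1$.
\end{proof}

We call $K$, and its type $v$, \emph{loose} if $K$ is infinite cyclic and $R\ne1$. Otherwise we call them \emph{firm}.

\section{Elliptic subgroups}

A set of pairwise orthogonal vertex subgroups generates their restricted direct product. We say that a subgroup of $G$ is \emph{elliptic} if it is contained in such a product. These subgroups will play the part that finite subgroups play in \cite{Radcliffe}. For a subgroup $T$, let $S(T)$ be the set of all factors of the subgroups $\pc(X)$, where $X$ ranges over the finite subsets of $T$. Any parabolic subgroup which contains $T$ contains every member of $S(T)$.

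\begin{thm}\label{elliptic}
A subgroup $T$ is elliptic if and only if $S(T)$ has no large member. Moreover:
\begin{enumerate}
\item If $T$ is elliptic, then the members of $S(T)$ are pairwise orthogonal, $T$ lies in their product, and each of them is normalized by $T$ and by $C(T)$.
\item A family of pairwise commuting elliptic subgroups generates an elliptic subgroup.
\item If $P$ and $Q$ are orthogonal, then the projection to $P$ of an elliptic subgroup of $P\times Q$ is elliptic.
\end{enumerate}
\end{thm}

\begin{proof}
A finite subset of an elliptic subgroup lies in a finite product of pairwise orthogonal vertex subgroups. This product is parabolic and contains no large subgroup, by Theorem \ref{orth}. Conversely, suppose that $S(T)$ consists of vertex subgroups. If $X\subseteq X'$ are finite subsets of $T$, then each factor of $\pc(X)$ lies in, and hence equals, a factor of $\pc(X')$. So any two members of $S(T)$ are factors of one parabolic subgroup, and they are equal or orthogonal. Clearly $T$ lies in their product. Since $C(T)$ normalizes each $\pc(X)$, it normalizes the factors. This proves the first assertion and (1).

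Let $T$ and $T'$ be commuting elliptic subgroups, with $P\in S(T)$ and $P'\in S(T')$. The parabolic subgroup $N(P)$ contains $T'$, and hence $P'$. So $P$ and $P'$ are equal or orthogonal, which gives (2). Part (3) follows from Theorem \ref{orth}(3).
\end{proof}

In particular, a subgroup of a parabolic subgroup is elliptic in $G$ if and only if it is elliptic for the inherited decomposition.

From now on $(\Gamma,G_v)$ and $(\Lambda,H_w)$ are two decompositions of the same group $G$. We indicate by a prefix or a subscript the decomposition to which a notion refers, and we write $P^\Gamma$ or $P^\Lambda$ in place of $P^\perp$. The next theorem transfers orthogonality from one decomposition to the other.

\begin{thm}\label{transfer}
Let $K$ and $L$ be orthogonal $\Gamma$-parabolic subgroups. If $E\in S_\Lambda(K)$ is large, then $L\subseteq E^\Lambda$.
\end{thm}

\begin{proof}
Let $E$ be a factor of $\pc_\Lambda(X)$, where $X\subseteq K$ is finite. Since $L$ centralizes $X$, both $X$ and $L$ lie in $N(E)=E\times E^\Lambda$. Let $\tau\colon N(E)\to E$ be the projection. By Theorem \ref{orth}(3), $\pc_\Lambda(\tau(X))=E$.

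Suppose that $\tau(c)\ne1$ for some $c\in L$. By Theorem \ref{cyclic}, $C_E(\tau(c))$ is an infinite cyclic group $\gp{r}$, and it contains $\tau(X)$. Choose $x\in X$ with $\tau(x)\ne1$, and write $\tau(x)=r^m$ and $\tau(c)=r^n$. Then $\tau(x^nc^{-m})=1$, so $E$ centralizes $x^nc^{-m}$. By Theorem \ref{orth}(4), applied to $K$ and $L$, the group $E$ centralizes $x^n$. It therefore centralizes $\tau(x^n)=r^{mn}\ne1$. Now Theorem \ref{cyclic} shows that $E=C_E(r^{mn})$ is cyclic, which is a contradiction.
\end{proof}

When $\Lambda$ is infinite, an arbitrary subgroup is not guaranteed to lie in a smallest $\Lambda$-parabolic subgroup. The next theorem supplies one in the case that we need.

\begin{thm}\label{split}
Let $K$ be a $\Gamma$-vertex subgroup. Write $L=K^\Gamma$ and $L^\Gamma=K*R$, and let $\pi$ be the projection of $C(L)=Z(L)\times(K*R)$ onto $K*R$. Suppose that $K*R$ is not $\Lambda$-elliptic. Then there is a $\Lambda$-parabolic subgroup $M\supseteq L$ such that $D=M^\Lambda$ has the following properties.
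\begin{enumerate}
\item Every large member of $S_\Lambda(K*R)$ lies in $D$. In particular $D$ is nonabelian.
\item $C(L)=C_M(L)\times D$ and $K*R=\pi(C_M(L))\times\pi(D)$, and $\pi$ is injective on $D$.
\item If $R\ne1$, then $M=L$.
\end{enumerate}
\end{thm}

\begin{proof}
In this proof $\pc$ means $\pc_\Lambda$. Let $Y$ range over the finite subsets of $L$, and define
\[
M=\bigcup_Y\pc(Y),\qquad D=\bigcap_Y\pc(Y)^\Lambda .
\]
The union is directed, so $M$ is a subgroup. The subgroups $M$ and $D$ commute and intersect trivially, and $L\subseteq M$. Each of $M$ and $D$ contains $\pc(x)$ whenever it contains $x$.

If $E\in S_\Lambda(K*R)$ is large, then $L\subseteq E^\Lambda$ by Theorem \ref{transfer}. So $E$ is orthogonal to every $\pc(Y)$. This proves (1).

If $g\in C(L)$, then $\pc(g)\subseteq\pc(Y)\times\pc(Y)^\Lambda$ for every $Y$. Each factor of $\pc(g)$ therefore lies either in some $\pc(Y)$ or in every $\pc(Y)^\Lambda$. Thus $C(L)\subseteq M\times D$. Since $D\subseteq C(L)$, we obtain $C(L)=C_M(L)\times D$. The kernel $Z(L)$ of $\pi$ lies in $C_M(L)$, and (2) follows.

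If $R\ne1$, then $K*R$ is directly indecomposable, so $\pi(D)=K*R$. Whether or not $R$ is trivial, there is therefore an element $d\in D$ with $1\ne\pi(d)\in K$. Let $F=\pc(d)^\Lambda$. Since $\pc(d)$ is orthogonal to every $\pc(Y)$, we have $M\subseteq F$. On the other hand, Theorem \ref{orth}(4) for $\Gamma$ gives
\[
F\subseteq C(d)\subseteq C(\pi(d))\subseteq K\times L\subseteq M\times D .
\]
Let $Q\subseteq F$ be a $\Lambda$-vertex subgroup, and write a nontrivial element of $Q$ as $xy$ with $x\in M$ and $y\in D$. Then $Q=\pc(x)\times\pc(y)$ by Theorem \ref{orth}(3), so $Q$ lies in $M$ or in $D$. Hence the vertex groups of the inherited decomposition of $F$ fall into two sets, which generate parabolic subgroups $F_1\subseteq M$ and $F_2\subseteq D$ with $F=F_1\times F_2$. As $M\subseteq F$ and $M\cap D=1$, we conclude that $M=F_1$. So $M$ is $\Lambda$-parabolic.

Clearly $M^\Lambda\subseteq D$. If $y\in D$, then every $\pc(Y)$ lies in $\pc(y)^\Lambda$, so $M$ does too, and $y\in M^\Lambda$. Thus $D=M^\Lambda$.

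Finally, suppose that $R\ne1$. Since $M$ centralizes $D$, it centralizes $\pi(D)=K*R$, by Theorem \ref{orth}(4). Hence $M\subseteq L$ by Theorem \ref{link}.
\end{proof}

\section{Construction of refinements}

We require the Kurosh subgroup theorem in the following form \cite[Section I.5.5]{Serre}. Let $K$ be a subgroup of a free product $D$ of groups $D_i$. Then $K$ is the free product of a free group and of nontrivial subgroups $K_j$, each of the form $K\cap gD_ig^{-1}$ with $g\in D$. Every nontrivial subgroup of this form is conjugate in $K$ to some $K_j$.

\begin{thm}\label{refine}
The decomposition $\Gamma$ has a refinement $\Gamma'$ with the following properties.
\begin{enumerate}
\item Every vertex group of $\Gamma'$ is infinite cyclic or $\Lambda$-elliptic.
\item Every subgroup which is both $\Gamma$-elliptic and $\Lambda$-elliptic is $\Gamma'$-elliptic.
\end{enumerate}
\end{thm}

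\begin{proof}
We leave the $\Lambda$-elliptic vertex groups of $\Gamma$ as they are. Let $K$ be any other vertex group, and adopt the notation of Theorem \ref{split}. Let $\delta\colon M\times D\to D$ be the projection. It is defined on $C(L)$ and on $K\times L$, and it kills $L$. We shall find a decomposition of $K$ such that
\begin{enumerate}
\item[(a)] each vertex group is infinite cyclic or has $\Lambda$-elliptic image under $\delta$;
\item[(b)] each subgroup of $K$ with $\Lambda$-elliptic image under $\delta$ is elliptic for this decomposition.
\end{enumerate}

\emph{The case $R=1$.} Here $K=K_0\times K_1$, where $K_0=\pi(C_M(L))$ and $K_1=\pi(D)$. Since $\delta\pi=\delta$ on $C(L)$, the map $\delta$ kills $K_0$ and takes $K_1$ isomorphically onto $D$. Transport to $K_1$ the decomposition which $D$ inherits from $\Lambda$. If $K_0\ne1$, add a vertex with group $K_0$, adjacent to all the others. Then (a) is clear. If $T\subseteq K$, then $T$ lies in the product of $K_0$ and the preimage of $\delta(T)$ in $K_1$, and this gives (b).

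\emph{The case $R\ne1$.} Here $M=L$ and $C(L)=Z(L)\times D$, so $\delta$ takes $K*R$ isomorphically onto $D$. Thus $D=\delta(K)*\delta(R)$, and it suffices to decompose $\delta(K)$. The components of the inherited decomposition of $D$ express $D$ as a free product of $\Lambda$-parabolic subgroups $D_i$. Apply the Kurosh theorem to write $\delta(K)$ as the free product of a free group and of nontrivial subgroups $K_j=\delta(K)\cap gD_ig^{-1}$.

Each element of a basis of the free group gives an isolated vertex with infinite cyclic group. If $D_i$ is a vertex subgroup, then we let $K_j$ be the group of an isolated vertex. Otherwise $gD_ig^{-1}$ lies in a conjugate of $\delta(K)$ or of $\delta(R)$, by Theorem \ref{connected}. It meets $\delta(K)$ nontrivially, so it lies in $\delta(K)$. Then $K_j=gD_ig^{-1}$, and we give $K_j$ the decomposition which it inherits from $\Lambda$. The disjoint union of these graphs is a decomposition of $\delta(K)$, and (a) holds.

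For (b), let $T$ be a nontrivial $\Lambda$-elliptic subgroup of $\delta(K)$. Each member of $S_\Lambda(T)$ is a vertex subgroup of $D$, so it lies in a conjugate of some $D_i$ by an element of $D$. The members commute with one another, so they all lie in the same such conjugate. Hence $T$ is conjugate in $\delta(K)$ to a $\Lambda$-elliptic subgroup of some $K_j$. Such a subgroup is elliptic for the decomposition that we chose for $K_j$. This proves (b).

Let $\Gamma'$ be the refinement defined by these decompositions. If $T\subseteq K$ and $E\in S_\Lambda(T)$ is large, then $E\subseteq D$ by Theorem \ref{split}(1), and so $E\in S_\Lambda(\delta(T))$ by Theorem \ref{orth}(3). Thus $T$ is $\Lambda$-elliptic whenever $\delta(T)$ is, and (1) follows from (a).

For (2), let $T$ be elliptic for both $\Gamma$ and $\Lambda$. For $P\in S_\Gamma(T)$, let $T_P$ be the projection of $T\subseteq P\times P^\Gamma$ to $P$. The groups $T_P$ commute with one another and generate a subgroup containing $T$. By Theorem \ref{elliptic}(2) it is enough to show that each $T_P$ is $\Gamma'$-elliptic. After conjugating, we may suppose that $P$ is a vertex group $K$ of $\Gamma$. If $K$ was left as it is, there is nothing to prove. Otherwise $\delta(T_K)=\delta(T)$, and this group is $\Lambda$-elliptic by Theorem \ref{elliptic}(3). Now apply (b).
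\end{proof}

Let us call two decompositions \emph{compatible} if every vertex group of each is either infinite cyclic or elliptic for the other.

\begin{cor}\label{compatible}
Any two decompositions of a group have compatible refinements.
\end{cor}

\begin{proof}
Apply Theorem \ref{refine} to the pair $(\Gamma,\Lambda)$ to obtain $\Gamma'$, and then to the pair $(\Lambda,\Gamma')$ to obtain a refinement $\Lambda'$ of $\Lambda$. The vertex groups of $\Lambda'$ are infinite cyclic or $\Gamma'$-elliptic. A vertex group of $\Gamma'$ which is not infinite cyclic is both $\Lambda$-elliptic and $\Gamma'$-elliptic, so it is $\Lambda'$-elliptic.
\end{proof}

\section{Uniqueness up to refinement}

We first compare compatible decompositions. Since compatibility is symmetric, the next theorem also holds with $\Gamma$ and $\Lambda$ interchanged.

\begin{thm}\label{loosefirm}
Suppose that $\Gamma$ and $\Lambda$ are compatible, and let $P$ be a $\Gamma$-vertex subgroup.
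\begin{enumerate}
\item If $P$ is loose, then $L=P^\Gamma$ is $\Lambda$-parabolic, and $L^\Gamma$ and $L^\Lambda$ are nonabelian.
\item If $P$ is firm, then it is $\Lambda$-elliptic. Each $Q\in S_\Lambda(P)$ is firm and satisfies $N(P)\subseteq N(Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $L=P^\Gamma$ and $L^\Gamma=P*R$.

(1) Suppose that $P*R$ is $\Lambda$-elliptic. Then its commutator subgroup lies in the product of the nonabelian members of $S_\Lambda(P*R)$. These members are $\Gamma$-elliptic by compatibility, so the commutator subgroup is $\Gamma$-elliptic by Theorem \ref{elliptic}(2). But $P*R$ contains a conjugate of $G_u*G_v$ for two nonadjacent vertices $u$ and $v$. If $x\in G_u$ and $y\in G_v$ are nontrivial, then $[x,y]$ is not conjugate into either free factor, so $\pc_\Gamma([x,y])=G_u*G_v$ is large. This is a contradiction. Hence Theorem \ref{split}(3) applies, and $L$ is $\Lambda$-parabolic. Finally, $L^\Lambda\cong C(L)/Z(L)\cong P*R$.

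(2) If $P$ is not $\Lambda$-elliptic, then it is infinite cyclic, so $R=1$ by firmness. Theorem \ref{split} then embeds a nonabelian group in $P$, which is impossible. So $P$ is $\Lambda$-elliptic. If $Q\in S_\Lambda(P)$, then $N(P)=P\times P^\Gamma\subseteq N(Q)$ by Theorem \ref{elliptic}(1).

Suppose that $Q$ is loose. By (1), $M=Q^\Lambda$ is $\Gamma$-parabolic and $M^\Gamma$ is nonabelian. We have
\[
N(P)\subseteq Q\times M\subseteq N(M)=M\times M^\Gamma ,
\]
so $P$ lies in $M$ or in $M^\Gamma$. The first is impossible, since it would imply $Q\subseteq M$. Thus $M\subseteq P^\Gamma$, and $N(P)/M\cong P\times(P^\Gamma/M)$ embeds in $Q\cong\Z$. It follows that $P\cong\Z$ and $P^\Gamma=M$. As $M^\Gamma$ is nonabelian, $P$ is loose, contrary to hypothesis.
\end{proof}

\begin{thm}\label{match}
If $\Gamma$ and $\Lambda$ are compatible and both graphs are $T_0$, then they are isomorphic decompositions.
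\end{thm}

\begin{proof}
We define a bijection $\phi$ from the vertices of $\Gamma$ to those of $\Lambda$, treating firm and loose vertices separately.

\emph{Firm vertices.} For a subgroup $J$ of $G$, let $U(J)$ be generated by the firm $\Gamma$-vertex subgroups $P$ with $J\subseteq N(P)$, and let $U^*(J)$ be generated by those with $J\subsetneq N(P)$. By Theorem \ref{loosefirm}(2), used in both directions, we obtain the same two subgroups if we use $\Lambda$ in place of $\Gamma$.

Let $J=N(P_0)$, where $P_0$ is a firm $\Gamma$-vertex subgroup. Suppose that $P$ and $P'$ are vertex subgroups whose normalizers contain $J$. From $P_0\subseteq N(P)$ we get $P\subseteq N(P_0)\subseteq N(P')$, so $P$ and $P'$ are equal or orthogonal. Thus $U(J)$ is the restricted direct product of the vertex subgroups which define it. If $N(P)=J$, then the types of $P$ and $P_0$ have the same star. They are equal by the $T_0$ condition, so $P$ is not orthogonal to $P_0$, and $P=P_0$. Consequently
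\[
U(J)/U^*(J)\cong P_0 .
\]
In particular $U(J)\ne U^*(J)$, so there is a firm $\Lambda$-vertex subgroup $Q_0$ with $N(Q_0)=J$. The same argument, applied to $\Lambda$, shows that $Q_0$ is unique and that $U(J)/U^*(J)\cong Q_0$.

By symmetry we have a bijection $P\mapsto\tilde P$ between the firm vertex subgroups of the two decompositions, with
\[
N(\tilde P)=N(P),\qquad \tilde P\cong P,\qquad \tilde P\subseteq U(N(P)).
\]
It commutes with conjugation, so it induces a bijection $\phi$ between the firm vertices, and $G_v\cong H_{\phi(v)}$.

\emph{Loose vertices.} Let $\mathcal L$ consist of the subgroups $P^\Gamma$ and $Q^\Lambda$, where $P$ and $Q$ are loose vertex subgroups of $\Gamma$ and $\Lambda$ respectively. By Theorem \ref{loosefirm}(1), each $L\in\mathcal L$ is parabolic for both decompositions, and $L^\Gamma$ and $L^\Lambda$ are nonabelian. Let $V_L$ be the set of vertices $v$ of $\Gamma$ such that $G_v\cong\Z$ and $v^\perp$ is the $\Gamma$-type of $L$. These vertices are loose, and they are isolated vertices of the type of $L^\Gamma$. Define a set $W_L$ of vertices of $\Lambda$ in the same way. As $L$ runs through representatives of the conjugacy classes in $\mathcal L$, the nonempty sets $V_L$ partition the loose vertices of $\Gamma$, and likewise for $W_L$ and $\Lambda$. We claim that $|V_L|=|W_L|$.

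Let $I_\Gamma$ be the subgroup of $C(L)=Z(L)\times L^\Gamma$ generated by $Z(L)$ and by all the $\Gamma$-vertex subgroups of $L^\Gamma$ whose types are not in $V_L$. It is normal in $C(L)$, and $C(L)/I_\Gamma$ is free of rank $|V_L|$. Define $I_\Lambda$ similarly. To prove the claim it suffices, by symmetry, to show that $I_\Gamma\subseteq I_\Lambda$.

Suppose instead that there are a $\Gamma$-vertex subgroup $P\subseteq L^\Gamma$, of type not in $V_L$, and an element $x\in P-I_\Lambda$. Write $x=ze$ with $z\in Z(L)$ and $e\in L^\Lambda$, and put $E=\pc_\Lambda(e)$. Since $e\notin I_\Lambda$, the type of $E$ contains a vertex $w\in W_L$. This vertex is isolated in the type of $E$, so $E$ is either an infinite cyclic vertex subgroup or a large subgroup. In both cases $C_E(e)\cong\Z$, by Theorem \ref{cyclic}. Moreover $E^\Lambda$ contains $L$, and its type is contained in $w^\perp$, so $E^\Lambda=L$. By Theorem \ref{orth}(4),
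\[
C_P(x)\times P^\Gamma=C(x)\subseteq C(e)=C_E(e)\times L .
\]
Since $L\subseteq P^\Gamma$, the group $C_P(x)\times(P^\Gamma/L)$ embeds in $\Z$, and therefore $P^\Gamma=L$. The type of $P$ is not in $V_L$, so $P$ is not infinite cyclic. Hence $P$ is firm, and by Theorem \ref{loosefirm}(2) the type of $\pc_\Lambda(x)$ consists of firm vertices. But $\pc_\Lambda(x)=\pc_\Lambda(z)\times E$, so this type contains the loose vertex $w$. This contradiction proves the claim.

Extend $\phi$ by choosing a bijection $V_L\to W_L$ for each conjugacy class in $\mathcal L$. Then $\phi$ is a bijection of the vertex sets, and $G_v\cong H_{\phi(v)}$ for all $v$.

\emph{Edges.} The construction is symmetric in $\Gamma$ and $\Lambda$, so it remains only to show that $\phi$ takes adjacent vertices $u$ and $v$ to adjacent vertices. Put $P=G_u$ and $P'=G_v$.

Suppose that both vertices are firm. If $P''$ is one of the $\Gamma$-vertex subgroups which define $U(N(P))$, then $P'\subseteq N(P)\subseteq N(P'')$, and so $P''\subseteq N(P')$. Hence
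\[
\tilde P\subseteq U(N(P))\subseteq N(P')=N(\tilde P').
\]
Thus the distinct vertex subgroups $\tilde P$ and $\tilde P'$ are orthogonal, and their types are adjacent.

Otherwise we may suppose that $v$ is loose. Let $L=(P')^\Gamma$. Its $\Lambda$-type is $\phi(v)^\perp$, so it is enough to find a $\Lambda$-vertex subgroup of type $\phi(u)$ in $L$. We have $P\subseteq L$, and hence $L^\Gamma\subseteq P^\Gamma$. By Theorem \ref{link}, $L^\Gamma$ is large and $C(L^\Gamma)=L$.

If $u$ is loose, put $L_1=P^\Gamma$. Since $\phi(u)\in W_{L_1}$, there is a vertex subgroup of type $\phi(u)$ in $L_1^\Lambda$, and
\[
L_1^\Lambda\subseteq C(L_1)\subseteq C(L^\Gamma)=L .
\]
If $u$ is firm, let $P''$ again be one of the $\Gamma$-vertex subgroups which define $U(N(P))$. The large subgroup $L^\Gamma$ lies in $N(P)\subseteq P''\times(P'')^\Gamma$, so it lies in $(P'')^\Gamma$. Thus $P''\subseteq C(L^\Gamma)=L$. It follows that $\tilde P\subseteq U(N(P))\subseteq L$, as required.
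\end{proof}

\begin{thm}\label{general}
Two graph products, over arbitrary graphs and with arbitrary nontrivial vertex groups, are isomorphic if and only if their decompositions have refinements whose $T_0$ quotients are isomorphic decompositions.
\end{thm}

\begin{proof}
Refinements and quotients do not change the group, so the condition is sufficient. For the converse, identify the two groups. By Corollary \ref{compatible} we may suppose that the two decompositions are compatible. In view of Theorem \ref{match}, we need only check that their $T_0$ quotients are also compatible.

The vertex subgroups of a decomposition are elliptic for its $T_0$ quotient, and conversely. By Theorem \ref{elliptic}(2), a decomposition and its $T_0$ quotient therefore have the same elliptic subgroups. By Theorem \ref{link}, a twin class either is a single loose vertex or consists of firm vertices. In the first case its group is infinite cyclic. In the second case its group is elliptic for the other decomposition, by Theorems \ref{loosefirm}(2) and \ref{elliptic}(2).
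\end{proof}

\begin{thm}\label{main}
Let $\Gamma$ and $\Lambda$ be any two decompositions of a group. If the graph $\Gamma$ is $T_0$, then $\Gamma$ and $\Lambda$ have isomorphic refinements.
\end{thm}

\begin{proof}
Let $\Gamma'$ and $\Lambda'$ be refinements with isomorphic $T_0$ quotients $\bar\Gamma'$ and $\bar\Lambda'$. By Theorem \ref{modules}(1), each twin class of $\Gamma'$ lies over a single vertex of $\Gamma$. Hence $\bar\Gamma'$ is still a refinement of $\Gamma$. Now $\Lambda'$ is obtained from $\bar\Lambda'$ by decomposing its vertex groups. Transport these decompositions to the corresponding vertex groups of $\bar\Gamma'$. The result is a refinement of $\Gamma$ which is isomorphic to $\Lambda'$.
\end{proof}

\begin{remark}\label{sharp}
The $T_0$ hypothesis cannot be omitted, because of the well-known failure of cancellation for $\Z$ in direct products \cite{Hirshon}. Let
\[
A_k=\gp{a,t\mid a^{11}=1,\ t^{-1}at=a^k}.
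\]
In $A_2\times\gp{s}$, with $s$ of infinite order, the elements $t^3s$ and $t^{10}s^3$ form a basis of $\gp{t,s}\cong\Z^2$. The second of them is central, so
\[
A_2\times\gp{s}=\gp{a,t^3s}\times\gp{t^{10}s^3}\cong A_8\times\Z .
\]
The groups $A_2$ and $A_8$ are not isomorphic, because $\gp{a}$ is the torsion subgroup of each and $8\not\equiv2^{\pm1}\pmod{11}$. Each of $A_2$, $A_8$ and $\Z$ is solvable with abelianization $\Z$. None of them has a decomposition with two or more vertices, since every vertex group would contribute a nontrivial direct summand to the abelianization. So these two decompositions over an edge have no isomorphic refinements.
\end{remark}

We end with some cases in which no refinement is needed. The graphs still have arbitrary cardinality.

\begin{cor}\label{irreducible}
If all the vertex groups of $\Gamma$ and $\Lambda$ are graphically irreducible, then the $T_0$ quotients of $\Gamma$ and $\Lambda$ are isomorphic decompositions.
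\end{cor}

\begin{proof}
A refinement of either decomposition substitutes a complete graph for each vertex. By Theorem \ref{modules}, this does not change the $T_0$ quotient. Now apply Theorem \ref{general}.
\end{proof}

\begin{cor}
If $\Gamma$ is prime and $\Lambda$ has at least two vertices, then $\Lambda$ is isomorphic to a refinement of $\Gamma$. If both graphs are prime, then $\Gamma$ and $\Lambda$ are isomorphic decompositions.
\end{cor}

\begin{proof}
By Theorem \ref{main} there is a decomposition $\Delta$ with two modular partitions whose quotient decompositions are isomorphic to $\Gamma$ and to $\Lambda$. The classes of the second partition are proper modules, so each lies in a class of the first, by Theorem \ref{modules}(3). This proves the first statement. If $\Lambda$ is also prime, then the two partitions coincide.
\end{proof}

The last corollary contains the theorems of \cite{Droms,GP,Radcliffe} quoted in the introduction. Its proof uses the Krull--Schmidt theorem, by which a finite group determines its directly indecomposable factors up to order and isomorphism. The extension to infinite restricted products is known \cite{CJ}, but we give the short argument.

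\begin{cor}
If each vertex group of $\Gamma$ and of $\Lambda$ is either infinite cyclic or finite and directly indecomposable, then $\Gamma$ and $\Lambda$ are isomorphic decompositions.
\end{cor}

\begin{proof}
Finite groups and abelian groups contain no nontrivial free product, so they are graphically irreducible. By Corollary \ref{irreducible}, it suffices to match the vertices within corresponding twin classes. We may thus assume that both graphs are complete. The number of infinite cyclic vertex groups is the rank of $G$ modulo its torsion subgroup. Passing to that subgroup, we may assume that $G=\bigoplus G_v=\bigoplus H_w$ with all summands finite.

Fix a nontrivial finite directly indecomposable group $X$, and let $\kappa$ and $\lambda$ be its multiplicities among the $G_v$ and the $H_w$. A finite direct factor of $G$ is a direct factor of a finite subproduct of either decomposition. By the Krull--Schmidt theorem, for finite $n$ each of the conditions $\kappa\ge n$ and $\lambda\ge n$ is equivalent to $G$ having a direct factor isomorphic to $X^n$. So $\kappa=\lambda$ if either is finite.

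Suppose that $\kappa>\lambda$ and both are infinite. Start with the set of $w$ such that $H_w\cong X$, and enlarge sets of vertices alternately in $\Gamma$ and in $\Lambda$ so that each subproduct contains the previous one. After countably many steps we obtain a subgroup which is a subproduct of $\lambda$ summands in both decompositions. In the two induced decompositions of the quotient by this subgroup, $X$ has multiplicities $\kappa$ and $0$. This contradicts the previous paragraph. By symmetry $\kappa=\lambda$.
\end{proof}

\end{document}
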